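\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\smd}{\operatorname{\underline{mod}}}
\newcommand{\sHom}{\operatorname{\underline{Hom}}}
\newcommand{\sEnd}{\operatorname{\underline{End}}}
\newcommand{\cP}{\mathcal{P}}

\title[A short proof of liftability]{A short proof of liftability for stable equivalences between nonstandard representation-finite self-injective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10, 16G70, 18G65}
\keywords{Liftability question, nonstandard RFS algebra, stable equivalence, standard derived equivalence, Auslander--Reiten quiver}

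\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field. Li and Liu proved that every stable equivalence between nonstandard representation-finite self-injective $k$-algebras lifts to a standard derived equivalence. We give a short proof of their theorem. Its main step is to lift a stable equivalence that preserves simple modules to a Morita equivalence. This is done by successive approximation, using only general Auslander--Reiten theory, and the argument applies to standard algebras as well.
\end{abstract}

\maketitle

\section{Introduction}

In what follows $k$ is an algebraically closed field, algebras and (left) modules are finite-dimensional over $k$, and functors are $k$-linear. We write $\md A$ for the module category of an algebra $A$ and $\smd A$ for its stable category. A stable equivalence is an equivalence of stable categories; it is not assumed to respect triangles. An \emph{RFS algebra} is a basic, indecomposable, representation-finite self-injective algebra other than $k$.

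An RFS algebra is \emph{standard} if its category of indecomposable modules is equivalent to the mesh category of its AR-quiver, and \emph{nonstandard} otherwise. The nonstandard ones were described by Riedtmann \cite{Rie}. Asashiba's derived classification reduces them to a single family $\Lambda_m$, which is recalled in Section 2.

\begin{Thm}[\cite{Asa99}]\label{classification}
If $A$ and $B$ are stably equivalent nonstandard RFS algebras, then $k$ has characteristic $2$, and there is an integer $m\geq 2$ such that both $A$ and $B$ are derived equivalent to $\Lambda_m$.
\end{Thm}

For a self-injective algebra $A$ we have $\smd A\simeq D^b(\md A)/K^b(\operatorname{proj}A)$ by \cite{Ric89}. Hence a standard derived equivalence between self-injective algebras, that is, one given by a two-sided tilting complex, induces a stable equivalence. We call a stable equivalence \emph{liftable} if it is naturally isomorphic to one obtained in this way. Theorem \ref{classification} concerns algebras, and Asashiba went on to ask about individual functors.

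\medskip
\noindent\emph{The liftability question} (\cite{Asa03}). Which stable equivalences between RFS algebras are liftable?
\medskip

The standard case was treated by Asashiba \cite{Asa03} and Dugas \cite{Dug14}; see also Chan, Koenig and Liu \cite{CKL}. Li and Liu \cite{LL} observed that Loewy length $2$ has to be excluded, repaired a step in \cite{Asa03}, and settled the nonstandard case. Our purpose is to give a short proof of their main theorem.

\begin{Thm}[{\cite[Theorem 1.4]{LL}}]\label{main}
Every stable equivalence $\phi:\smd A\to\smd B$ between nonstandard RFS algebras lifts to a standard derived equivalence. Consequently $\phi$ is of Morita type.
\end{Thm}

We follow Okuyama's method \cite{Oku}: compose $\phi$ with liftable equivalences until it preserves simple modules, and then recognize it as a Morita equivalence. The second step is usually supplied by Linckelmann's theorem \cite{Lin}. That theorem, like the lifting theorem of Hu and Xi \cite{HX}, assumes that $\phi$ is of Morita type, which here is part of what must be proved. Proposition \ref{morita} takes its place.

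\begin{Rem}\label{comparison}
(1) The plan of lifting $\phi$ on the arrows of the AR-quiver comes from \cite{Asa03}. The device of repairing one mesh, by factoring its error through the right almost split map, is that of \cite[Lemma 3.2]{LL}, and our closing dimension count is like that of \cite[Lemma 3.4]{LL}. The difficulty is that repairing one mesh disturbs its neighbours, and the quiver has oriented cycles. In \cite{LL} the meshes are repaired in a carefully chosen order. This requires Riedtmann's modified mesh relations, a suitable section, the knowledge of which arrows are injective or surjective, and a module computation to close the cycle. We repair all meshes at once and repeat. The new observation is that each round pushes the errors one step down a finite filtration. No information on the particular algebra is needed.

(2) The proof in \cite{LL} also uses a liftable auto-equivalence which swaps the two high vertices of $D_{3m}$. It is obtained in \cite[Lemma 4.10]{CKL} and \cite[Appendix B]{LL} by mutating at one simple module, as in \cite{Dug14}, locating the resulting modules in the AR-quiver, and identifying the mutated algebra from its configuration. We mutate at all simple modules but one. Since Proposition \ref{morita} allows two different algebras, the mutated algebra never has to be identified.
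\end{Rem}

Besides textbook Auslander--Reiten theory, we use Theorem \ref{classification}, the shape of the stable AR-quiver of $\Lambda_m$ with the position of its simple modules, Okuyama's lemma, and Rickard's results on standard equivalences. All of these are also used in \cite{LL}. Our proof does not rely on any result of \cite{LL} or \cite{CKL}.

The rest of the article has three sections. In Section 2 we recall $\Lambda_m$ and determine the modules that can replace its simple module at the loop. In Section 3 we prove Proposition \ref{morita}. In Section 4 we deduce Theorem \ref{main}.

\section{The representative algebra and its simple modules}

Let $k$ have characteristic $2$ and let $m\geq 2$. The algebra $\Lambda=\Lambda_m$ of \cite[Appendix 2]{Asa03} has the quiver
\[
\xymatrix{1\ar@(ul,dl)_{\beta}\ar[r]^{\alpha_1}&2\ar[r]^{\alpha_2}&\cdots\ar[r]^{\alpha_{m-1}}&m\ar@/^1.5pc/[lll]^{\alpha_m}}
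\]
with paths composed from right to left. The relations are
\[
\alpha_m\cdots\alpha_1=\beta^2,\qquad \alpha_1\alpha_m=\alpha_1\beta\alpha_m,
\]
together with the vanishing of all paths of length $m+1$ in the arrows $\alpha_i$. It is a symmetric algebra, so $\tau\cong\Omega^2$ on $\smd\Lambda$.

Let $S_1,\dots,S_m$ be the simple modules, let $e$ be the idempotent at the vertex $1$, and put $P_1=\Lambda e$ and $R=e\Lambda e$. Then $R=k[\beta]/(\beta^4)$ and $\Lambda\beta^3=\soc P_1\cong S_1$. We need one fact about the AR-quiver; see \cite{Rie} and \cite[Satz 4.4]{Was}.

\begin{Prop}\label{quiver}
The stable AR-quiver of $\Lambda$ is $\mathbb{Z}D_{3m}/\langle\tau^{2m-1}\rangle$. The modules $S_2,\dots,S_m$ lie in the $\tau$-orbit corresponding to the end of the long arm of $D_{3m}$.
\end{Prop}

The next lemma uses the familiar correspondence between $R$-modules and $\Lambda$-modules whose top and socle are supported at $e$. See \cite[Theorem 1.1]{Zha} for a general version in stable categories.

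\begin{Lem}\label{two}
Let $M$ be an indecomposable $\Lambda$-module with $\sEnd(M)=k$ and
\[
\sHom(M,S_j)=0=\sHom(S_j,M)\qquad(2\leq j\leq m).
\]
Then $M\cong S_1$ or $M\cong\Lambda\beta$.
\end{Lem}

\begin{proof}
For an $R$-module $V$, let $L(V)$ be the quotient of $\Lambda e\otimes_RV$ by its largest submodule annihilated by $e$. The functor $L$ is additive, and $eL(V)\cong V$. Suppose that the top and the socle of a $\Lambda$-module $N$ are sums of copies of $S_1$. The multiplication map $\Lambda e\otimes_ReN\to N$ is onto, by the condition on the top. Its kernel is annihilated by $e$, and it contains every submodule annihilated by $e$, by the condition on the socle. Thus $N\cong L(eN)$.

Since $M$ is indecomposable and nonprojective, no nonzero map between $M$ and a simple module factors through a projective module. So the previous paragraph applies to $M$. It follows that $eM$ is indecomposable, whence $eM\cong R\beta^i$ for some $0\leq i\leq 3$. The paragraph also applies to $\Lambda\beta^i$, which is both a submodule and a quotient of $P_1$. Therefore $M\cong L(R\beta^i)\cong\Lambda\beta^i$.

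Clearly $i\neq 0$, and it remains to exclude $i=2$. Any map $\Lambda\beta^2\to P_1$ sends $\beta^2$ to an element of $R$ annihilated by $\beta^2$, hence into $R\beta^2$. Its composite with the projective cover $P_1\to\Lambda\beta^2$, $x\mapsto x\beta^2$, is therefore zero. So the nilpotent endomorphism $x\mapsto x\beta$ of $\Lambda\beta^2$ is nonzero in $\smd\Lambda$, and $\sEnd(\Lambda\beta^2)\neq k$.
\end{proof}

\section{A lifting result for stable equivalences \\ that preserve simple modules}

In this section $k$ has arbitrary characteristic. Let $A$ and $B$ be RFS algebras of Loewy length at least $3$. We write $\rad_A$ for the radical of the category $\md A$, and $\underline{f}$ for the stable class of a morphism $f$. Let $k\Gamma_A$ be the path category of the AR-quiver $\Gamma_A$, with formal finite direct sums adjoined. Its morphisms are thus matrices of linear combinations of paths. We recall four standard facts from \cite[Chapter IV]{ASS} and \cite[Chapters V, VII and X]{ARS}.

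\begin{enumerate}
\item[(F1)] The quiver $\Gamma_A$ has no loops and no multiple arrows. A morphism from an indecomposable module to the direct sum of its immediate successors is minimal left almost split if and only if all its entries are irreducible. The dual statement also holds.

\item[(F2)] The ideal $\rad_A$ is nilpotent. Consequently, a functor $k\Gamma_A\to\md A$ which sends each vertex to the corresponding module and each arrow to an irreducible morphism is full and dense.

\item[(F3)] The only arrows at a projective vertex $P$ are $\rad P\to P\to P/\soc P$. The almost split sequence starting at $\rad P$ ends at $P/\soc P$ and has middle term $P\oplus\rad P/\soc P$. The summand $\rad P/\soc P$ is nonzero and has no projective summand.

\item[(F4)] A stable equivalence $\smd A\to\smd B$ preserves irreducibility of morphisms between nonprojective indecomposable modules, and commutes with $\tau$ and $\Omega$ on objects \cite[Section X.1]{ARS}. In particular it induces an isomorphism of the stable AR-quivers as translation quivers.
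\end{enumerate}
Theorem \ref{main} needs only symmetric algebras. For these the commutation in (F4) is immediate, because $\Omega$ is the Serre functor and $\tau\cong\Omega^2$.

\begin{Prop}\label{morita}
Let $A$ and $B$ be RFS algebras of Loewy length at least $3$. If a stable equivalence $\phi:\smd A\to\smd B$ maps the set of simple $A$-modules onto the set of simple $B$-modules, then $\phi$ is induced, up to natural isomorphism, by an equivalence $\md A\to\md B$.
\end{Prop}

\begin{proof}
\emph{Step 1: To lift $\phi$ on the path category.}

By (F4), $\phi$ matches the radicals of the indecomposable projective modules of the two algebras, since these are the syzygies of the simple modules. By (F3), $\phi$ therefore gives an isomorphism of translation quivers $\Gamma:=\Gamma_A\to\Gamma_B$. We denote it by $X\mapsto X'$ and extend the notation to direct sums. Replacing $\phi$ by an isomorphic functor, we may assume that $\phi(X)=X'$ for every vertex $X$. (For projective $X$, both sides are zero in $\smd B$.)

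Fix a functor $\pi:k\Gamma\to\md A$ as in (F2), and let $I$ be its kernel. For a vertex $X$, let $a_X:X\to E_X$ be the column of all arrows starting at $X$. Then $\pi(a_X)$ is minimal left almost split. Since $\pi$ is full and dense, we can choose $b_X:E_X\to Z_X$ in $k\Gamma$ such that $\pi(b_X)$ is a cokernel of $\pi(a_X)$. If $X$ is projective, then $Z_X=0$. Otherwise $Z_X=\tau^{-1}X$, and $\pi(b_X)$ is minimal right almost split.

Call a functor $\theta:k\Gamma\to\md B$ a \emph{lift} if
\begin{itemize}
\item $\theta(X)=X'$ for every vertex $X$;
\item $\underline{\theta(u)}=\phi(\underline{\pi(u)})$ for every arrow $u$, and hence for every morphism $u$;
\item $\theta(u)$ is irreducible for every arrow $u$ starting at a projective vertex.
\end{itemize}
Lifts exist, as the values on the arrows can be chosen independently.

Let $\theta$ be any lift. It sends all arrows into $\rad_B$, because $\Gamma$ has no loops. By (F4) and the third condition, it sends every arrow ending at a nonprojective vertex to an irreducible morphism. For nonprojective $X$ the entries of $\pi(b_X)$ are irreducible. So each entry of $b_X$ is a nonzero multiple of an arrow ending at $\tau^{-1}X$, plus a combination of longer paths. Thus the entries of $\theta(b_X)$ are irreducible, and (F1) shows that
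\begin{equation}\label{almostsplit}
\theta(b_X)\text{ is minimal right almost split, and in particular surjective.}
\end{equation}

\medskip
\emph{Step 2: To find a lift which vanishes on $I$.}

For $n\geq 0$, let $\cP_n$ be the ideal of $\md B$ consisting of the composites
\[
M\xrightarrow{\ s\ }Q\xrightarrow{\ t\ }N\qquad\text{with $Q$ projective and $s\in\rad_B^n$}.
\]
Here $s$ is arbitrary when $n=0$, so every lift $\theta$ satisfies $\theta(I)\subseteq\cP_0$. Moreover,
\[
\cP_n\circ\rad_B\subseteq\cP_{n+1},\qquad\text{and}\qquad\cP_n=0\ \text{ for large $n$}.
\]
It therefore suffices to start from a lift $\theta$ with $\theta(I)\subseteq\cP_n$ and construct a lift $\theta_1$ with $\theta_1(I)\subseteq\cP_{n+1}$.

Let $X$ be a nonprojective vertex. As $b_Xa_X\in I$, we have $\theta(b_X)\theta(a_X)=ts$ with $s$ and $t$ as above. The source of $t$ is projective, so \eqref{almostsplit} gives $t=\theta(b_X)\tilde t$ for some $\tilde t$. Put $d_X=\tilde ts\in\cP_n$. For projective $X$, put $d_X=0$. Every arrow is an entry of exactly one $a_X$, so the formulas
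\[
\theta_1(a_X)=\theta(a_X)-d_X
\]
define a functor $\theta_1$. It is a lift, it agrees with $\theta$ modulo $\cP_n$, and
\begin{equation}\label{repaired}
\theta(b_X)\,\theta_1(a_X)=0\qquad\text{for every vertex $X$}.
\end{equation}

Now let $u\in I$ be a morphism between vertices, with source $X$. It does not involve the trivial path, so $u=va_X$ for some $v$. Since $\pi(v)\pi(a_X)=0$, the map $\pi(v)$ factors through the cokernel $\pi(b_X)$. As $\pi$ is full, there is a morphism $w$ with $v-wb_X\in I$. Hence
\[
\theta_1(v)\equiv\theta(v)\equiv\theta(w)\theta(b_X)\pmod{\cP_n}.
\]
Composing with $\theta_1(a_X)\in\rad_B$ and using \eqref{repaired}, we obtain
\[
\theta_1(u)\equiv\theta(w)\,\theta(b_X)\,\theta_1(a_X)=0\pmod{\cP_{n+1}},
\]
as required.

\medskip
\emph{Step 3: To show that such a lift gives an equivalence.}

Let $\theta$ be a lift with $\theta(I)=0$. Since $\pi$ induces an equivalence $k\Gamma/I\simeq\md A$, the functor $\theta$ induces a functor $F:\md A\to\md B$. It is dense, and it induces $\phi$ on the stable categories.

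We claim that $\theta$ sends every arrow to an irreducible morphism. By Step 1, only the arrows $X=\rad P\to P$ need attention. By \eqref{almostsplit}, the kernel of $\theta(b_X)$ is a minimal left almost split morphism $c:X'\to E_X'$. Since $\theta(b_X)\theta(a_X)=0$, we have $\theta(a_X)=ch$ for some endomorphism $h$ of $X'$. By (F3), $E_X$ has a nonprojective indecomposable summand, and the corresponding entry of $\theta(a_X)$ is irreducible. Hence $h\notin\rad_B$, so $h$ is invertible. Thus all entries of $\theta(a_X)$ are irreducible, which proves the claim.

By (F2) applied to $B$, the functor $\theta$ is full, and hence so is $F$. Summing over all vertices $X,Y$, we get
\[
\sum\dim_k\Hom_B(X',Y')\leq\sum\dim_k\Hom_A(X,Y).
\]
The same argument for a quasi-inverse of $\phi$ gives the opposite inequality. Therefore $F$ is also faithful.
\end{proof}

\begin{Rem}
Proposition \ref{morita} contains \cite[Proposition 3.7]{LL}. In Loewy length at least $3$ it also contains \cite[Proposition A.1]{LL}, which is proved there type by type, and it provides the lift needed in \cite[Proposition 3.3]{Asa03}. The statement itself can be recovered from the full solution of the liftability question together with \cite{Lin}; what is new is the direct proof. The bound on the Loewy length cannot be dropped, by \cite[Remark 1.3(1)]{LL}.
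\end{Rem}

\section{Proof of the main theorem}

Liftable stable equivalences are closed under composition and quasi-inverses. They include those induced by Morita equivalences, and also $\Omega$, which is induced by the shift $[-1]$. We use three results of Rickard \cite[Corollaries 3.5, 5.3 and 5.5]{Ric91}. Every derived equivalence agrees on isomorphism classes of objects with a standard one. An algebra derived equivalent to a symmetric algebra is symmetric. A liftable stable equivalence is of Morita type.

Combined with the first two of these, Okuyama's lemma takes the following form. A published proof is in \cite[Section 5]{Dug15}.

\begin{Lem}[{\cite[Lemma 2.1$'$]{Oku}}]\label{okuyama}
Let $A$ be a symmetric RFS algebra and let $U$ be a set of simple $A$-modules. For a simple module $S\notin U$, let $X_S$ be the largest submodule of $\Omega S$ with $\Hom_A(X_S,T)=0$ for all $T\in U$. Then there are a basic symmetric algebra $C$ and a liftable stable equivalence $G:\smd C\to\smd A$ which maps the set of simple $C$-modules onto $U\cup\{X_S\mid S\notin U\}$.
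\end{Lem}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By Theorem \ref{classification}, there are liftable stable equivalences from $A$ and from $B$ to the same algebra $\Lambda=\Lambda_m$. So we may assume that $A=B=\Lambda$.

By (F4) and Proposition \ref{quiver}, $\phi$ induces an automorphism of the graph $D_{3m}$ of $\tau$-orbits. As $3m\geq 6$, this automorphism fixes the end of the long arm. Thus $\phi$ preserves the $\tau$-orbit containing $S_2,\dots,S_m$. Since $\phi$ commutes with $\tau$, it acts on that orbit as a power of $\tau\cong\Omega^2$. After composing $\phi$ with a power of $\Omega$, we may assume that
\[
\phi(S_j)\cong S_j\qquad(2\leq j\leq m).
\]
Then $\phi(S_1)$ satisfies the hypotheses of Lemma \ref{two}, so it is isomorphic to $S_1$ or to $\Lambda\beta$.

If $\phi(S_1)\cong S_1$, then $\phi$ is liftable by Proposition \ref{morita}.

Suppose that $\phi(S_1)\cong\Lambda\beta$, and apply Lemma \ref{okuyama} with $U=\{S_2,\dots,S_m\}$. The module $X_{S_1}$ is the submodule of $\rad P_1$ generated by $e\rad P_1=R\beta$, that is, $X_{S_1}=\Lambda\beta$. We obtain a liftable $G:\smd C\to\smd\Lambda$ which maps the simple $C$-modules onto $\{\Lambda\beta,S_2,\dots,S_m\}$. Being derived and stably equivalent to $\Lambda$, the symmetric algebra $C$ is indecomposable and representation-finite, with $m\geq2$ simple modules. In particular its Loewy length is at least $3$. Now $G^{-1}\phi:\smd\Lambda\to\smd C$ maps the simple modules onto the simple modules, so it is liftable by Proposition \ref{morita}. Hence $\phi\cong G(G^{-1}\phi)$ is liftable.

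In both cases $\phi$ lifts to a standard derived equivalence, and so it is of Morita type.
\end{proof}

\end{document}
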